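\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Continuity of PMC graphs at conical points and the stability of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\wet}{wet}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
In the plane, the Concus-Finn conditions decide whether a bounded capillary surface is continuous at a convex corner. Lancaster and Melin asked what should replace them when $n\ge3$. Under the natural coercivity condition, we show that bounded solutions are H\"older continuous at a conical point if no energy minimizing cone has a stable link. For smooth data and $n\le5$ this criterion is also necessary, up to an arbitrarily small change of the contact angle. Over smooth convex cones with constant contact angle, solutions are continuous at the vertex when $n=3$, but can be discontinuous for every $n\ge4$. At a nonconvex conical point, where a Concus-Finn theorem had been hoped for, every solution is continuous, whatever its boundary values.
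\end{abstract}

\noindent keywords: Conical point, capillary surface, prescribed mean curvature.

\noindent 2020 MSC: Primary 35J93, 76B45 (Secondary 49Q20, 53A10)

\section{Introduction}

Let $n\ge3$, let $\Omega\subset\R^n$ be a Lipschitz domain and let $P=0\in\partial\Omega$. Fix $H\in C^2(\R^n\times\R)$ with $H_t\ge0$ and a measurable $\gamma:\partial\Omega\to[0,\pi]$. Near $P$, consider the problem
\begin{align}
\dv(Tf)&=H(x,f)&&\text{in }\Omega,\label{PDE}\\
Tf\cdot\nn&=\cos\gamma&&\text{on }\partial\Omega,\label{BC}
\end{align}
where $Tf=\nabla f/\sqrt{1+|\nabla f|^2}$ and $\nn$ is the exterior unit normal. Solutions belong to $C^2(\Omega)$, and (\ref{BC}) means that $\int_\Omega(Tf\cdot\nabla\zeta+H\zeta)=\int_{\partial\Omega}\zeta\cos\gamma$ for Lipschitz $\zeta$ supported near $P$.

The planar problem has a long history. Concus and Finn \cite{CF} found the condition for boundedness at a convex corner. If the corner has opening $\theta$ and limiting contact angles $\gamma_1,\gamma_2\in(0,\pi)$, bounded solutions are continuous when $|\gamma_1-\gamma_2|<\pi-\theta$ (\cite{Sim80,Tam,LS}). That they are discontinuous when $|\gamma_1-\gamma_2|>\pi-\theta$ is the Concus-Finn conjecture, proved by Lancaster \cite{Lan10}. Nonconvex corners permit discontinuities even for constant $\gamma$ (\cite{Kor80,Lan12}).

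Much less is known when $n\ge3$. Korevaar \cite{Kor87} studied regularity in certain corner domains. Parametric minimizers with $\gamma=\pi/2$ have been studied in polyhedral domains and convex cones (\cite{EL,LV}). Simon \cite{Sim76} proved the continuity of generalized solutions of the Dirichlet problem along smooth boundaries of negative mean curvature, and Lancaster and Melin \cite{LM} showed that this fails at a ridge. They asked for necessary or sufficient conditions for continuity at a singular boundary point, and in particular for an $n$-dimensional Concus-Finn theorem at a conical point.

What, then, decides continuity at a conical point? We need some definitions to state the answer.

\medskip
\noindent{\it Conical points.} Let $\C$ be the open cone above the graph of a Lipschitz function homogeneous of degree one. Set $\omega=\C\cap S^{n-1}$ and let $\gamma_0:\partial\C\to[0,\pi]$ be homogeneous of degree zero. We call $P$ a {\it conical point with data} $(\C,\gamma_0)$ if there is a bi-Lipschitz map $\Phi$ between neighborhoods of $0$ which fixes $0$, takes $\C$ to $\Omega$, and satisfies $D\Phi(x)\to I$ and $\gamma(\Phi(x))-\gamma_0(x)\to0$ as $x\to0$.

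We also fix a relatively open cone $\Gamma\subset\partial\C\setminus\{0\}$ on which $\partial\C$ and $\gamma_0$ are smooth, and near which $r^{-1}\Phi(r\,\cdot)\to{\rm id}$ and $\gamma(\Phi(r\,\cdot))\to\gamma_0$ locally smoothly as $r\to0$. The choice $\Gamma=\emptyset$ is always allowed. The data are {\it smooth} if $\Gamma=\partial\C\setminus\{0\}$.

\medskip
\noindent{\it Minimizing cones.} For $E\subset\C$ and a bounded set $B$, put
\[
\F(E;B)=\Per(E;\C\cap B)-\int_{\partial\C\cap B}\chi_E\cos\gamma_0\,d\Hm^{n-1}.
\]
The set $E$ is a {\it minimizer} if $\F(E;B)\le\F(E';B)$ whenever $E\triangle E'\Subset B$. It is {\it inward minimizing} if this holds when also $E'\subset E$. A {\it minimizing cone} is a dilation invariant minimizer other than $\emptyset$ and $\C$. We use the coercivity condition that, for some $\kappa>0$,
\begin{equation}\label{A}
\Big|\int_{\partial\C}\chi_E\cos\gamma_0\,d\Hm^{n-1}\Big|\le(1-\kappa)\Per(E;\C)\qquad\text{for all bounded }E\subset\C.
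\end{equation}
For a convex planar wedge and constant $\gamma_0$, this is the strict Concus-Finn boundedness condition $|\pi-2\gamma_0|<\theta$.

\medskip
\noindent{\it Stable links.} We write $\partial E$ for the closure of the part of the reduced boundary which lies in the open container, and $\overline E$ for the support of $\chi_E$. Let $K$ be a minimizing cone. Its {\it link} $\Sigma$ consists of the unit vectors in $\partial K\cap(\C\cup\Gamma)$ near which $\partial K$ is a smooth hypersurface, possibly with boundary on $\Gamma$. Let $N$ be the normal pointing out of $K$ and let $A=DN$. On $\partial\Sigma$, let $\eta$ be the exterior conormal, and let $\mu$ be the unit vector tangent to $\partial\C$, normal to the contact set and pointing out of $K$. Set
\[
q=\frac{D_\mu\nn\cdot\mu+A(\eta,\eta)\cos\gamma_0-\partial_\mu\gamma_0}{\sin\gamma_0},\qquad
Q(\varphi)=\int_\Sigma\big(|\nabla\varphi|^2-|A|^2\varphi^2\big)-\int_{\partial\Sigma}q\varphi^2 .
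\]
Let $\lambda(K)$ be the infimum of $Q(\varphi)$ over Lipschitz $\varphi$ with compact support in $\Sigma$ and $\int\varphi^2=1$; the support may meet $\partial\Sigma$. The link is {\it stable} if $\lambda(K)\ge n-2$. This is the usual stability of $\Sigma$ as a capillary hypersurface in the spherical domain $\omega$. Finally, define $\alpha(K)\ge0$ and $\alpha_*$ by
\[
\alpha(K)\big(\alpha(K)+n-3\big)=\max\{\lambda(K),0\},\qquad\alpha_*=\sup_K\alpha(K),
\]
with $\alpha_*=0$ if there are no minimizing cones. Our main results are the following two theorems.

\begin{thm}\label{T1}
Let $n\ge3$ and let $P$ be a conical point whose data satisfy (\ref{A}). If no minimizing cone has a stable link, then $\alpha_*<1$ and every bounded solution $f$ of (\ref{PDE})-(\ref{BC}) has a limit $f(P)$ at $P$. Moreover, for every $\alpha\in(\alpha_*,1)$,
\[
|f(x)-f(P)|\le C|x|^{1-\alpha}\qquad\text{for }x\in\Omega\text{ near }P.
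\]
\end{thm}

\begin{thm}\label{T2}
Let $(\C,\gamma_0)$ be smooth data satisfying (\ref{A}). If $3\le n\le5$, the following are equivalent:
\begin{itemize}
\item[(i)] no minimizing cone has a stable link;
\item[(ii)] for all $\gamma_1$ in some $C^\infty(\partial\omega)$ neighborhood of $\gamma_0$, every bounded solution of (\ref{PDE})-(\ref{BC}) is continuous at any conical point with smooth data $(\C,\gamma_1)$.
\end{itemize}
For every $n\ge3$, (i) implies (ii), and (ii) fails if some minimizing cone which is smooth away from $0$ has a stable link. The discontinuous solutions may be taken with $\Omega=\C$, $\gamma=\gamma_1$ and $H\equiv0$.
\end{thm}

In the classical setting of a convex container and a constant contact angle, the answer changes between dimensions three and four.

\begin{thm}\label{T3}
(a) Let $n=3$ and let $\C$ be convex with $\partial\omega$ piecewise smooth. Suppose $\Gamma$ is the union of the open faces, $\gamma_0$ is constant on each face and (\ref{A}) holds. At each edge, if there are any, suppose the dihedral angle $\theta$ and the adjacent contact angles satisfy $|\gamma_1-\gamma_2|<\pi-\theta$. Then $\alpha_*=0$, so bounded solutions are H\"older continuous at $P$ with every exponent less than one.

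(b) For every $n\ge4$ there exist a convex cone $\C$ with $\partial\omega$ real analytic, a constant $\gamma_0\in(0,\pi/2)$ satisfying (\ref{A}), and a bounded solution of (\ref{PDE})-(\ref{BC}) with $\Omega=\C$, $\gamma=\gamma_0$ and $H\equiv0$ which is discontinuous at the vertex.
\end{thm}

At the nonconvex conical points considered in \cite[\S5]{LM}, no boundary condition is needed.

\begin{thm}\label{T4}
Let $n\ge3$ and let $P$ be a conical point such that $\R^n\setminus\C$ is convex and is neither a wedge nor a half-space. Let $f\in C^2(\Omega)$ be any solution of (\ref{PDE}) along whose graph $H$ and $\nabla_xH$ are bounded.

(a) There is a number $f(P)$ such that $f(x)\to f(P)$ as $x\to P$ within each closed cone contained in $\C\cup\{0\}$.

(b) If $\Gamma=\partial\C\setminus\{0\}$ and $\Gamma$ has negative mean curvature with respect to the interior normal, then $|f(x)-f(P)|\le C|x|^\sigma$ for some $\sigma>0$ and all $x\in\Omega$ near $P$.
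\end{thm}

The continuity proofs bound the vertical component $\nu$ of the normal from below. Applying the maximum principle to $\nu$ follows Korevaar \cite{Kor86}. Estimating positive Jacobi fields through tangent cones goes back to Simon \cite{Sim87,Sim89} and is central in \cite{CMS,Wang}. For capillary graphs over a half-space, vertical tangent cones appear in \cite{ELZ}.

\section{Nonconvex conical points}\label{S2}

We prove Theorem \ref{T4} first, since explicit comparison functions are available and they display the general mechanism. Let $M$ be the graph of $f$, $\nu=(1+|\nabla f|^2)^{-1/2}$ and $N=(-Tf,\nu)$. The identity $\Delta_MN=-|A|^2N-\nabla^MH$ gives
\begin{equation}\label{Jac}
\Delta_M\nu+|A|^2\nu=-H_t(1-\nu^2)-\nu\,\nabla_xH\cdot Tf\le L\nu
\end{equation}
for a constant $L\ge0$.

Write $\R^n\setminus\C=K_0\times\R^{n-k}$ and $x=(y,z)$, where $K_0\subset\R^k$ is a closed convex cone containing no line. By hypothesis $k\ge3$. Given $x_0=(y_0,z_0)\in\C$, there is a unit vector $e$ with $e\cdot y_0>0$ and $e\cdot y<0$ on $K_0\setminus\{0\}$. For small $\epsilon>0$, the function
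\[
l(x)=e\cdot y+\epsilon|y|-\frac{\epsilon}{2n}|x|
\]
satisfies $l(x_0)>0$ and $\{l\ge0\}\subset\C\cup\{0\}$. Hence $\{l\ge0,\ 0<|x|\le\rho\}\subset\Omega$ for small $\rho$.

For a function $u$ of $x$ alone,
\[
\Delta_Mu\ge\Delta u-D^2u(Tf,Tf)-|H||\nabla u|.
\]
The second order part on the right is at least $(k-2)/|y|\ge1/|x|$ when $u=|y|$, and at most $n/|x|$ when $u=|x|$. Set $\Psi=|x|^{-\sigma}l$ with $0<\sigma<1$. Where $l>0$ we obtain
\[
\Delta_M\Psi\ge\big(\epsilon/2-C\sigma-C|x|\big)|x|^{-1-\sigma}>L\Psi
\]
if $\sigma$ and $\rho$ are small and $|x|\le\rho$. Choose $c>0$ so that $c\Psi\le\nu$ where $|x|=\rho$ and $l\ge0$. The function $\Psi$ vanishes on $\{l=0\}$ and tends to zero at $P$, and $c\Psi-\nu$ has no positive interior maximum by (\ref{Jac}). Therefore $\nu\ge c\Psi$.

Thus $|\nabla f|\le C|x|^{\sigma-1}$ near $P$ in a conical neighborhood of $x_0$. By compactness, such a bound holds in each closed cone in $\C\cup\{0\}$. Since $\omega$ is connected, integration yields a single number $f(P)$ with
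\begin{equation}\label{NT}
|f(x)-f(P)|\le C|x|^\sigma
\end{equation}
in each such cone, where $C$ and $\sigma$ depend on the cone. This proves (a).

For (b) we use a barrier of the type found in \cite{Finn,Serrin}. Let $d$ be the distance to $\partial\Omega$. For some $\delta_0\in(0,1)$, near $P$ in the set $\{0<d<\delta_0|x|\}$, the function $d$ is smooth, $|D^2d|\le C/|x|$ and $\Delta d\ge c/|x|$. By (\ref{NT}), we need only consider points $x_0\in\Omega$ with $d(x_0)<\delta_0\rho/4$, where now $\rho=|x_0|$. Put $B=B_{\delta_0\rho/4}(x_0)$ and
\[
\tilde d=d-d(x_0)-\frac b\rho|x-x_0|^2,\qquad w=\psi(\tilde d),\qquad\psi(s)=-a\sqrt{\rho s}.
\]
The set $R=\{x\in\overline B\cap\Omega:\tilde d\ge0\}$ is a compact subset of $\Omega$ containing $x_0$. With $W^2=1+|\nabla w|^2$,
\[
\dv Tw=\frac{\psi'}{W}\Big(\Delta\tilde d-\frac{\psi'^2}{W^2}D^2\tilde d(\nabla\tilde d,\nabla\tilde d)\Big)+\frac{\psi''|\nabla\tilde d|^2}{W^3}.
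\]
Since $D^2d\,\nabla d=0$, we may fix $b>0$ so small that the bracket is at least $c/\rho$ and $\frac12\le|\nabla\tilde d|\le2$. Also $\psi'\le-a/2$ and $\psi''/|\psi'|^3=2/(a^2\rho)$. For a fixed large $a$ and all small $\rho$, it follows that $\dv Tw\le-c/\rho<\dv Tf$.

The maximum of $f-w$ over $R$ is therefore not interior. It is not attained on $B\cap\{\tilde d=0\}$, where $-w$ has infinite inward slope. Hence it is attained on $R\cap\partial B$. There $d\ge b\delta_0^2\rho/16$, so (\ref{NT}) applies, and $f(x_0)\le f(P)+C\rho^\sigma+a\rho$. The same argument for $-f$ proves (b). \qed

\section{Lemmata}\label{S3}

Assume (\ref{A}). We define $\F$ and minimizers in $\C\times\R$ as in $\C$, and let $\M$ be the class of minimizers in $\C\times\R$. Let $f$ be a bounded solution of (\ref{PDE})-(\ref{BC}) and let $U=\{(x,t):t<f(x)\}$. A {\it blow-up sequence} is a sequence $U_i=r_i^{-1}(U-(0,t_i))$ with $r_i\to0$.

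\begin{lem}\label{L1}
Let $U_i$ be a blow-up sequence or a sequence in $\M$.

(a) On bounded sets and for large $i$, $\Per(U_i;B_s(X))\le Cs^n$. If $X\in\partial U_i$, then $U_i$ and its complement each fill a volume $cs^{n+1}$ of $B_s(X)$. A subsequence converges in $L^1_{loc}$ to some $V\in\M$, and $\partial U_i\to\partial V$ locally in Hausdorff distance. Inward minimizing sets satisfy the perimeter bound, satisfy the lower volume bound at points of their support, and form a compact class in $L^1_{loc}$.

(b) The singular points of $\partial V$ in $(\C\cup\Gamma)\times\R$ have codimension at least $4$ in $\partial V$. Near its other points there, $\partial U_i\to\partial V$ in $C^2$ as hypersurfaces with boundary.

(c) If $V$ minimizes $\F$ in $B_R$, then $s^{-n}\F(V;B_s)$ is nondecreasing for $s\le R$. If $V\in\M$ and $R_j\to\infty$, every limit of $R_j^{-1}V$ is a cone.

The analogous statements hold in $\C$, and also when the contact angles depend on $i$ and converge smoothly.
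\end{lem}

\noindent{\bf Proof:} These are standard facts, and we indicate where (\ref{A}) enters. By slicing and the coarea formula, $|\int u\cos\gamma_0|\le(1-\kappa)\int|Du|$ for $u\in BV(\C\times\R)$ with bounded support. The same holds in $\Omega\times\R$ near $P$, with $\kappa/2$. The divergence theorem for the vertically constant field $N$ shows that $U$ minimizes the capillary energy with the added term $\int_UH(x,f(x))$.

Comparison with $U_i\setminus B_s(X)$ gives the perimeter bound. For $v(s)=|U_i\cap B_s(X)|$, it also gives $cv^{n/(n+1)}\le v'$, by (\ref{A}) and the relative isoperimetric inequality. The complement is treated in the same way.

Apply the $BV$ inequality to $\zeta(\chi_{U_i}-\chi_V)$, after pulling back by $\Phi$, with $\zeta$ a cutoff in a thin layer along the wall. This gives lower semicontinuity of $\F$. Minimality then passes to the limit by cutting and pasting along spheres (cf. \cite[Ch.~21]{Maggi}). For inward minimality one also uses
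\begin{equation}\label{sub}
\F(E\cup E';B)+\F(E\cap E';B)\le\F(E;B)+\F(E';B).
\end{equation}

Part (b) consists of the interior regularity theory, the boundary $\epsilon$-regularity theorem of De Philippis and Maggi \cite{DPM} followed by Schauder estimates, and the bound on the singular set in \cite[Theorem 1.1]{CEL}.

For (c), comparison with the cone over $V\cap\partial B_s$ and the coarea formula give
\[
b^{-n}\F(V;B_b)-a^{-n}\F(V;B_a)\ge\frac12\int_{\partial V\cap(B_b\setminus B_a)}\frac{(N\cdot X)^2}{|X|^{n+2}}.
\]
The left side is bounded, so limits at infinity satisfy $X\cdot D\chi=0$. \qed

\medskip
Test functions can be transported by (b). Thus any sequence of minimizing cones has a subsequence converging to a minimizing cone $K$ with
\begin{equation}\label{usc}
\limsup\lambda(K_i)\le\lambda(K).
\end{equation}

A {\it sheet} of $V\in\M$ is a component of the regular part of $\partial V$ in the open container. For $X\in\partial V$, let $\varrho_V(X)$ be the supremum of those $s$ for which $B_s(X)$ lies in the open container and $\partial V\cap B_s(X)$ is smooth with $|A|\le1/s$. Define $\varrho_U$ likewise. This function is $1$-Lipschitz in $X$ and is continuous under the convergence in Lemma \ref{L1}.

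\begin{lem}\label{L2}
(a) The closure of each sheet $S$ of $V\in\M$ is $\partial V_S$ for some $V_S\in\M$. The same holds for minimizers in $\C$.

(b) There is $\delta\in(0,1/6)$, depending only on $(\C,\gamma_0)$, such that each sheet of any $V\in\M$ which meets $B_{1/4}$ contains a point $X\in B_{1/2}$ with $\varrho_V(X)>3\delta$.
\end{lem}

\noindent{\bf Proof:} (a) The restriction of $D\chi_V$ to $S$ is curl free away from the singular set. That set is $\Hm^{n-1}$-null, so a cutoff argument and the perimeter bound show that the restriction is curl free in $\C\times\R$. This domain is simply connected, so the restriction is $Du$ for some $u$.

Modulo integers, $u$ is locally constant off the singular set, and hence constant. Its two one-sided values along $S$ are constant and differ by one. So $u=\chi_{V_S}$ for a set $V_S$, after adding a constant.

Extend $\F$ to $BV$ functions. If $V'$ is a competitor for $V_S$ in $B$, then
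\[
\F(\chi_V;B)\le\F(\chi_V+\chi_{V'}-\chi_{V_S};B)\le\F(\chi_{V'};B)+\F(\chi_V-\chi_{V_S};B).
\]
The first inequality follows from the coarea formula, the minimality of $V$ and (\ref{A}). Equality holds throughout when $V'=V_S$, so $V_S\in\M$.

(b) Suppose that sheets $S_i$ of $V_i$ violate the claim with $\delta_i\to0$. We may assume $V_i\to V$ and $V_{S_i}\to V'$. Then $\partial V'\subset\partial V$ meets $\overline B_{1/4}$, so it has positive area in $B_{1/2}$. It therefore contains an interior regular point $X\in B_{1/2}$ of $\partial V$. Points $X_i\in S_i$ converging to $X$ have $\varrho_{V_i}(X_i)\to\varrho_V(X)>0$, a contradiction. \qed

\medskip
We next recall the linearized contact condition. Suppose a hypersurface with $N\cdot\nn+\cos\gamma=0$ moves with normal speed $w$, its boundary staying on the wall. We may take the boundary velocity to be $w\mu/\sin\gamma=wN+w\eta\cot\gamma$. Using $\nn=\eta\sin\gamma-N\cos\gamma$, we find that the first variation of $N\cdot\nn+\cos\gamma$ is
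\begin{equation}\label{lin}
-(\partial_\eta w-qw)\sin\gamma .
\end{equation}

\begin{lem}\label{L3}
Let a blow-up sequence $U_i$ converge to $V$ and let $S$ be a sheet of $V$. Let $\hat S$ be $S$ together with the regular points of $\partial V$ in $\overline S\cap(\Gamma\times\R)$. Let $v_i$ be $\log\nu$, transported from $\partial U_i$ to compact subsets of $\hat S$.

(a) For Lipschitz $\zeta$ with compact support in $\hat S$,
\begin{equation}\label{log}
\limsup_i\int_S|\nabla\zeta-\zeta\nabla v_i|^2\le\int_S\big(|\nabla\zeta|^2-|A|^2\zeta^2\big)-\int_{\partial\hat S}q\zeta^2 .
\end{equation}

(b) Let $w,w'$ be bounded probability densities with compact support in $\hat S$. Then $\limsup|\int(w-w')v_i|\le C(S,w,w')$, and this constant is unchanged if $S,w,w'$ are dilated together. If $X_i\in\partial U_i$ converge to a point of $S$, then $\int wv_i-\log\nu(X_i)$ is bounded above.
\end{lem}

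\noindent{\bf Proof:} Vertical translation preserves the contact condition, so (\ref{lin}) gives $\partial_\eta\nu=q\nu$ at regular boundary points of $\partial U_i$. By the Hopf lemma, $\nu>0$ there. Multiply the rescaled form of (\ref{Jac}) by $\zeta^2/\nu$ and integrate by parts. This gives (\ref{log}) on $\partial U_i$ with an error $Lr_i^2\int\zeta^2$, and Lemma \ref{L1}(b) yields (a).

Consequently $\nabla v_i$ is bounded in $L^2_{loc}(\hat S)$, with limiting bounds that depend only on $S$. The first claim in (b) follows from the Poincar\'e inequality on a connected compact Lipschitz subdomain of $\hat S$. For the second, the weak Harnack inequality bounds the mean of $\nu$ over a small disk about $\lim X_i$ by $C\nu(X_i)$. Jensen's inequality and the first claim finish the proof. \qed

\medskip
The last lemma will produce discontinuous solutions. Given a cone $K\subset\C$ of locally finite perimeter and $h>0$, let $f_h$ minimize
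\[
\int_{\C\cap B_2}\sqrt{1+|Du|^2}-\int_{\partial\C\cap B_2}u\cos\gamma_0
\]
among functions which, outside $B_1$, equal $h$ on $K$ and $-h$ on $\C\setminus K$. A minimizer exists by (\ref{A}). As in \cite[Ch.~14]{Giusti}, $f_h$ is a smooth solution of (\ref{PDE})-(\ref{BC}) in $\C\cap B_1$ with $H\equiv0$ and $\gamma=\gamma_0$. Its subgraph $U^h$ minimizes $\F$ under bounded variations in $\overline B_1\times\R$. In $\{t>h\}$ the set $U^h$ is inward minimizing and has finite volume, so $f_h$ is bounded above by Lemma \ref{L1}(a). Similarly it is bounded below.

\begin{lem}\label{L4}
Let $K$ be an inward minimizing cone and let $D\supset K$ be a relatively open cone in $\overline\C\setminus\{0\}$. Assume that
\begin{equation}\label{trap}
\overline E\setminus\{0\}\subset D\quad\text{for every inward minimizing $E\subset\C$ with $E\setminus\overline D$ bounded.}
\end{equation}
Then $f_h\le-h+L$ on $\C\setminus\overline D$, with $L$ independent of $h$.
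\end{lem}

\noindent{\bf Proof:} Let $U'$ be the subgraph of $u=f_h+h$, and put $K'=K\times\R$ and $\tilde U=U'\cup K'$. We claim that $\tilde U$ is inward minimizing in $\{t>0\}$. Let $W\subset\tilde U$ be a competitor there and put $W'=W\cup K'$. By (\ref{sub}) and the inward minimality of $K'$, $\F(W)\ge\F(W')$. The set $W'\cap U'$ differs from $U'$ only in $\overline B_1\times\R$. So (\ref{sub}) also gives $\F(W')\ge\F(W'\cup U')=\F(\tilde U)$.

For $t>0$, let $\rho(t)=\sup\{|x|:x\in\C\setminus\overline D,\ u(x)>t\}$, with $\sup\emptyset=0$. This function is nonincreasing and at most one. Suppose $\rho(L_i)>0$ for some $h_i$ and some $L_i\to\infty$. Starting at $t=L_i$, replace $t$ by $t-L_i\rho(t)/8$ as long as this more than doubles $\rho$. The process stops after a total descent of at most $L_i/4$. We obtain $t_i\ge3L_i/4$ such that $\rho_i=\rho(t_i)>0$ and
\[
\rho(t_i-L_i\rho_i/8)\le2\rho_i .
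\]
A subsequence of $\rho_i^{-1}(\tilde U-(0,t_i))$ converges to an inward minimizing set $V\subset(\overline D\cup\overline B_2)\times\R$ whose slices decrease with $t$. By the lower volume bound, $\overline V\supset\{x_0\}\times(-\infty,0]$ for some unit vector $x_0\notin D$.

The upward translates of $V$ increase to a set $E\times\R$. Then $E$ is inward minimizing, $E\setminus\overline D$ is bounded and $x_0\in\overline E$. This contradicts (\ref{trap}). \qed

\section{The general case}\label{S4}

\subsection{Unstable links}

We prove Theorem \ref{T1}. By (\ref{usc}), $\alpha_*<1$. Fix $\alpha_*<a<\alpha'<\alpha<1$. With $\delta$ from Lemma \ref{L2}, set
\[
G(t,r)=\{X\in M:|X-(0,t)|\le r,\ \varrho_U(X)\ge\delta r\},\qquad m(t,r)=\min_{G(t,r)}\nu,
\]
with $m=1$ if $G$ is empty. The numbers $r$ and $R$ below are powers of $2$, and $r_0$ is small. We claim that
\begin{equation}\label{growth}
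m(t,r)\ge cr^\alpha\qquad\text{for all }t\in\R\text{ and }r\le r_0 .
\end{equation}

\medskip
\noindent{\it A first blow-up.} For fixed $r$, the sets $G(t,r)$ project into one compact subset of $\Omega$, so $\inf_tm(t,r)>0$. If (\ref{growth}) fails, we can therefore find $t_i$ and $r_i\to0$ such that $m(t_i,r_i)\to0$ and
\[
m(t_i,Rr_i)\ge R^\alpha m(t_i,r_i)\qquad\text{for }1\le R\le r_0/r_i .
\]
Pass to a subsequence so that the blow-up sequence converges to $V\in\M$ and the limits
\[
\Lambda(R)=\lim_i\frac{m(t_i,Rr_i)}{m(t_i,r_i)}\in[R^\alpha,\infty]
\]
exist. We may assume that the rescaled points where $m(t_i,r_i)$ is attained converge to a point of $\overline B_1$ on a sheet of $V$. For $R\ge8$, Lemma \ref{L2}(b) gives a disk in this same sheet which corresponds to points of $G(t_i,Rr_i)$ for large $i$. By Lemma \ref{L3}(b), $\Lambda(R)<\infty$.

\medskip
\noindent{\it Passage to a cone.} Since $R^{-\alpha'}\Lambda(R)\to\infty$, there are $R_j\to\infty$ with $\Lambda(RR_j)\ge R^{\alpha'}\Lambda(R_j)$ for all $R\ge1$. By Lemma \ref{L1}(c), we may assume that $R_j^{-1}V$ converges to a cone $V_\infty$. A diagonal choice gives a blow-up sequence, with heights $t_j$ and radii $s_j$, which converges to $V_\infty$ and satisfies
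\begin{equation}\label{diag}
m(t_j,s_j)\to0,\qquad\liminf_j\frac{m(t_j,Rs_j)}{m(t_j,s_j)}\ge R^{\alpha'}\quad\text{for all }R\ge1 .
\end{equation}
The rescaled points where $m(t_j,s_j)$ is attained subconverge to a point $X_0$ on a sheet $S$ of $V_\infty$. On $S$, the vertical component of the normal is a nonnegative Jacobi field which vanishes at $X_0$. It therefore vanishes identically. By Lemma \ref{L2}(a), $\overline S=\partial K\times\R$ for a minimizing cone $K\subset\C$.

\medskip
\noindent{\it A test function.} Since $a>\alpha(K)$, there is an admissible $\varphi$ with $\int\varphi^2=1$ and $Q(\varphi)<a(a+n-3)$. Write points of the link of $\partial K\times\R$ as $(p\sin\tau,\cos\tau)$, with $p\in\Sigma$ and $0<\tau<\pi$. Let $\hat Q$ be the corresponding quadratic form on this link and put $\psi=\varphi(p)\sin^a\tau$.

Set $k=2a+n-4>-1$ and $I_k=\int_0^\pi\sin^k\tau\,d\tau$, so that $(k+2)I_{k+2}=(k+1)I_k$. Then $\int\psi^2=I_{k+2}$ and
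\[
\hat Q(\psi)=a^2(I_k-I_{k+2})+Q(\varphi)I_k<a(a+n-2)\int\psi^2 .
\]
Since $k>-1$, we may cut $\psi$ off near $\tau=0,\pi$ and keep this strict inequality. We may also cut it off near the singular points of $\partial V_\infty$, which have zero capacity by Lemma \ref{L1}(b). Thus we may assume that $\psi$ has compact support in $\hat S\cap S^n$ and that $\int\psi^2=1$.

Put $b=(n-2)/2$ and $s=\log|X|$. Let $\chi(s)$ equal $1$ on $[0,1+\log R]$ and fall linearly to zero on the two adjacent unit intervals. For $\zeta=e^{-bs}\chi\psi$, the right side of (\ref{log}) is
\[
\int\big((\chi'-b\chi)^2+\hat Q(\psi)\chi^2\big)\,ds\le(a+b)^2\log R+C.
\]
Here and below $C$ is independent of $R$. Let $\bar v_j(s)$ be the mean of $v_j(e^s\,\cdot)$ over the link with weight $\psi^2$. Keeping only radial derivatives on the left of (\ref{log}), we get
\[
\limsup_j\int_0^{1+\log R}(\bar v_j'+b)^2\,ds\le(a+b)^2\log R+C.
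\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{slope}
\limsup_j\int_0^1\big(\bar v_j(s+\log R)-\bar v_j(s)\big)\,ds\le a\log R+C.
\end{equation}

On the other hand, $S$ is a cone. Lemma \ref{L2}(b) gives a fixed disk in $S$ whose dilate by $R$ corresponds to points of $G(t_j,Rs_j)$ for large $j$. By Lemma \ref{L3}(b), for large $j$,
\[
\int_0^1\bar v_j(s+\log R)\,ds\ge\log m(t_j,Rs_j)-C,\qquad\int_0^1\bar v_j(s)\,ds\le\log m(t_j,s_j)+C.
\]
Now (\ref{diag}) and (\ref{slope}) give $\alpha'\log R\le a\log R+C$, which is false for large $R$. This proves (\ref{growth}).

\medskip
\noindent{\it The oscillation.} Let $J_r$ be the open interval between the infimum and the supremum of $f$ on $\Omega\cap B_{r/8}$. If $t\in J_r$, then $M$ meets $B_{r/5}(0,t)$, because $\Phi(\C\cap B_{r/6})$ is connected.

We have $\Hm^n(G(t,r))\ge cr^n$ for all small $r$ and all $t\in J_r$. Indeed, any blow-up limit along such pairs $(t,r)$ has a sheet meeting $B_{1/4}$, and Lemma \ref{L2}(b) supplies a disk which corresponds to points of $G(t,r)$. Since $\nu$ is the Jacobian of the vertical projection, (\ref{growth}) gives
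\[
|\{x\in\Omega\cap B_r:|f(x)-t|\le r\}|\ge\int_{G(t,r)}\nu\ge cr^{n+\alpha}.
\]
Integrating over $t\in J_r$ yields $c|J_r|r^{n+\alpha}\le2r|B_r|$. Hence $|J_r|\le Cr^{1-\alpha}$. \qed

\subsection{A stable link}

We prove Theorem \ref{T2}. Condition (\ref{A}) is open in $\gamma_0$ by the trace inequality, and (i) is open by (\ref{usc}). So (i) implies (ii) by Theorem \ref{T1}. When $n\le5$, Lemma \ref{L1}(b) shows that minimizing cones are smooth away from $0$.

It remains to treat a minimizing cone $K$ with a smooth stable link $\Sigma$. By Lemma \ref{L2}(a) we may assume that $\Sigma$ is connected. It has nonempty boundary, since otherwise $Q(1)\le0$.

Choose a smooth function $\xi$ on $\partial\omega$ which is positive on the part wetted by $K$, negative on the dry part, and has $\xi=0$ and $\partial_\mu\xi<0$ on $\partial\Sigma$. Extend it with degree zero. For small $\epsilon>0$, put $\cos\gamma_1=\cos\gamma_0+\epsilon\xi$. The new energy $\F_1$ satisfies (\ref{A}) and
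\begin{equation}\label{strict}
\F_1(E;B)-\F_1(K;B)=\F(E;B)-\F(K;B)+\epsilon\int_{\partial\C\cap B}|\xi|\,|\chi_E-\chi_K| .
\end{equation}
So $K$ minimizes $\F_1$. The new coefficient $q_1$ is strictly less than $q$, so the first eigenvalue now exceeds $n-2$. Hence there are $\epsilon',\tau>0$ and a smooth $\varphi>0$ on $\Sigma$ with
\[
\Delta\varphi+|A|^2\varphi=-\lambda'\varphi,\qquad\partial_\eta\varphi=(q_1+\epsilon')\varphi,\qquad\lambda'>(1+\tau)(n-2+\tau).
\]

Flow $\Sigma$ by a smooth vector field on $\overline\omega$ which is tangent to $\partial\omega$ and has normal component $\varphi$ on $\Sigma$. The flow time is a coordinate $\sigma$ near $\Sigma$, which we extend with degree zero. For a small $\sigma_0>0$, let
\[
D=(\overline K\setminus\{0\})\cup\{|\sigma|<\sigma_0\}.
\]
We verify (\ref{trap}) for $\F_1$. Let $E$ be inward minimizing with $E\setminus\overline D\subset B_R$. With $r=|x|$, put
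\[
u_c(r)=\sigma_0(r/R)^{1-n-\tau}+cr^\tau,\qquad c\ge0 .
\]
The hypersurfaces $\{\sigma=u_c(r)\}$, $c>0$, foliate the region $\{r>R,\ u_0(r)<\sigma\le\sigma_0\}$. Let $Y$ be their unit normal in the direction of increasing $\sigma$. To first order, each is the normal graph of $ru_c\varphi$ over $\partial K$, and $|ru_c'|+|r^2u_c''|\le Cu_c$. The Jacobi operator of $\partial K$ takes $r^k\varphi$ to $(k(k+n-3)-\lambda')r^{k-2}\varphi$. Together with (\ref{lin}), this gives
\begin{align*}
r\dv Y&=\big(\lambda'-(1+\tau)(n-2+\tau)\big)u_c\varphi+O(u_c^2)>0,\\
Y\cdot\nn+\cos\gamma_1&=-\epsilon'u_c\varphi\sin\gamma_1+O(u_c^2)<0,
\end{align*}
provided $\sigma_0$ is small, independently of $R$ and $c$.

For $c>0$, the set $E_c=E\cap\{r>R,\ \sigma>u_c(r)\}$ is bounded and stays away from $\partial B_R$. For almost every $c$, the divergence theorem shows that removing $E_c$ from $E$ lowers $\F_1$ by at least
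\[
\int_{E_c}\dv Y-\int_{\partial\C}(Y\cdot\nn+\cos\gamma_1)\chi_{E_c}.
\]
So $E_c$ is null. It follows that $\Hm^{n-1}((E\setminus K)\cap\partial B_r)\le Cr^{-\tau}\to0$.

Put $E^+=E\cup K$. Cutting and pasting along $\partial B_r$, and using (\ref{sub}), we find as $r\to\infty$ that
\begin{align*}
\F_1(E^+;B_r)-\F_1(K;B_r)&\le\F_1(E;B_r)-\F_1(E\cap K;B_r)\le o(1),\\
\F(E^+;B_r)-\F(K;B_r)&\ge-o(1).
\end{align*}
By (\ref{strict}), $E^+$ and $K$ wet the same part of the wall. By the first line and the minimality of $K$, the set $E^+$ minimizes $\F_1$.

The blow-downs of $E^+$ converge to $K$, so $\partial E^+$ is smooth far from the vertex. There the ordered hypersurfaces $\partial E^+$ and $\partial K$ have the same boundary and the same contact angle. By the Hopf lemma they coincide near that boundary.

At any interior common point of $\partial E^+$ and $\partial K$, the tangent cones of $E^+$ contain a half-space. So $\partial E^+$ is regular there and the strong maximum principle applies. Since $\Sigma$ is connected, $E^+=K$ near all of $\partial K\cap\C$. Thus
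\[
\F_1(E^+;B_r)-\F_1(K;B_r)=\Per(E^+\setminus K;\C\cap B_r).
\]
This must vanish, so $E\subset K$ and (\ref{trap}) holds.

Lemma \ref{L4} now gives $f_h\le-h+L$ on a nonempty open cone. Applied to $\C\setminus K$, $\pi-\gamma_1$ and $-f_h$, the same argument gives $f_h\ge h-L$ on another. When $h>L$, $f_h$ is discontinuous at $0$. \qed

\subsection{Convex cones in $\R^3$}

We prove Theorem \ref{T3}(a). By Lemma \ref{L2}(a), it suffices to consider a minimizing cone whose link is a single geodesic arc crossing $\omega$.

Suppose the arc ends at a corner of $\omega$. Blowing up there gives a minimizing sector in a planar wedge of opening $\theta$. Say the sector has opening $\theta_1$ and wets the wall with contact angle $\gamma_1$. Sliding the endpoint of the interface along either wall changes the energy at the respective rates
\[
\cos\gamma_1-\cos\theta_1\qquad\text{and}\qquad-\cos\gamma_2-\cos(\theta-\theta_1).
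\]
Both are nonnegative, so $\theta\ge\pi+\gamma_1-\gamma_2$, contrary to hypothesis.

Hence both endpoints lie in $\Gamma$. There $q=D_\mu\nn\cdot\mu/\sin\gamma_0\ge0$ by convexity. So $Q(1)\le0$ and $\alpha_*=0$. \qed

\subsection{Convex cones in $\R^n$, $n\ge4$}

We prove Theorem \ref{T3}(b). The cone will contain a narrow groove leading to the vertex. We choose the contact angle so that a thread of liquid in the groove has zero energy. We write $\wet(E)$ for the measure of the trace of $E$ on the wall.

\medskip
\noindent{\it The cone.} Write $x=(y,z,x_n)$ with $y=(y_1,y')\in\R\times\R^{n-3}$ and $z\in\R$. For an even integer $p$ and $\epsilon>0$, set
\[
e(y)=\sqrt{y_1^2+|y'|^2/4},\qquad g(y,z)=\big(e(y)^p+(y_1+z)^p+(y_1-z)^p\big)^{1/p},
\]
and let $\C=\{x_n>g(y,\epsilon z)\}$. The function $g$ is a norm which is analytic away from $0$. As $p\to\infty$, it converges to $\max\{e(y),|y_1|+|z|\}$.

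Let $\phi(y)=y_1y_2/|y|$ and $Y=(\partial_2\phi,-\partial_1\phi,0,\dots,0)\in\R^{n-2}$; this is where $n\ge4$ is used. The field $Z=(sY,0,-1)/\sqrt{1+s^2\|Y\|_\infty^2}$ is divergence free and $|Z|\le1$. On the wall $\{x_n=e(y)\}$,
\[
Z\cdot\nn=\frac{1+sY\cdot\nabla e}{\sqrt{1+s^2\|Y\|_\infty^2}\,\sqrt{1+|\nabla e|^2}}.
\]
Now $|\nabla e|\le1$, with equality only where $y'=0$, and there $Y\cdot\nabla e=1$. We may therefore fix a small $s>0$ and numbers $b_1,b_2$ with
\[
1/\sqrt2<b_2<b_1<\inf Z\cdot\nn .
\]
By convexity, $\nabla_yg(y,0)\to\nabla e(y)$ uniformly as $p\to\infty$. So if $p$ is large and then $\epsilon$ is small, $Z\cdot\nn\ge b_1$ on $\partial\C$ outside the set $\mathcal N=\partial\C\cap\{|y|\le\sqrt\epsilon\,|z|\}$. The divergence theorem gives
\begin{equation}\label{cal}
b_1\wet(E)\le\Per(E;\C)+2\int_{\mathcal N}\chi_E\qquad\text{for bounded }E\subset\C .
\end{equation}

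Next consider the set $\{|y'|<1,\ g(y,1)<x_n<1+l\}$ in the domain $\{x_n>g(y,1)\}\subset\R^{n-1}$. For $p=\infty$ its wall is the wedge $x_n=1+|y_1|$, and the ratio of its relative perimeter to its wetted area is $1/\sqrt2+O(l)$. Fix $l$ small and then $p$ large, so that the ratio is less than $b_2$ and (\ref{cal}) holds for small $\epsilon$.

The slice of $\C$ at $z=1$ is this domain dilated by $\epsilon$. Radial projection is nearly isometric near the $z$-axis. For small $\epsilon$ it therefore gives a set $\Xi_0\subset\omega$, within $O(\epsilon)$ of the $z$-axis, with
\begin{equation}\label{test}
\Per(\Xi_0;\omega)<b_2\wet(\Xi_0).
\end{equation}

\medskip
\noindent{\it Confinement.} Let $D=\{x\in\overline\C:|(y,x_n)|<\tau|x|\}$. We claim that if $\tau$ and then $\epsilon$ are small, (\ref{trap}) holds for every constant contact angle with cosine in $(0,b_2]$.

Let $E$ be as in (\ref{trap}) and let $v(r)=|E\cap B_r(x_0)|$. Comparison with $E\setminus B_r(x_0)$, (\ref{cal}) and the relative isoperimetric inequality give
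\begin{equation}\label{ode}
cv^{(n-1)/n}\le v'+\Hm^{n-1}(\mathcal N\cap B_r(x_0)),
\end{equation}
with $c$ independent of $\epsilon$. For $x_0=0$ and $\vartheta=r^{-n}v$, this reads
\[
r\vartheta'\ge c\vartheta^{(n-1)/n}-n\vartheta-C\epsilon^{(n-2)/2}.
\]
So there are a fixed $\vartheta_0>0$ and numbers $\vartheta_\epsilon\to0$ such that $r\vartheta'$ has a positive lower bound whenever $\vartheta_\epsilon\le\vartheta\le\vartheta_0$. Fix $\tau<1/2$ so that the set $\{|(y,x_n)|<\tau|x|\}\cap B_1$ has volume less than $\vartheta_0$. Then $\limsup_{r\to\infty}\vartheta<\vartheta_0$, and so $\vartheta\le\vartheta_\epsilon$ for all $r$.

If $0\ne x_0\in\overline E\setminus D$, the ball $B_{\tau|x_0|/2}(x_0)$ misses $\mathcal N$. By (\ref{ode}), $E$ fills a volume $c\tau^n|x_0|^n$ of it. For small $\epsilon$ this contradicts $\vartheta\le\vartheta_\epsilon$. The claim follows, and we now fix $\epsilon$.

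\medskip
\noindent{\it The contact angle.} Define
\[
\cos\gamma_0=\beta=\inf\Big\{\frac{\Per(\Xi;\omega)}{\wet(\Xi)}:\Xi\subset D\cap\omega,\ \wet(\Xi)>0\Big\},
\]
and put $F(\Xi)=\Per(\Xi;\omega)-\beta\wet(\Xi)$. Then $\beta<b_2<1$ by (\ref{test}), and $\beta>0$ by the trace and Poincar\'e inequalities.

Since $\omega$ is smooth, sets of small measure have ratio at least $1-o(1)$, and $F$ is lower semicontinuous. Hence the infimum is attained by some $\Xi_*$. Moreover there is $v_0>0$ such that any $\Xi\subset D\cap\omega$ with $F(\Xi)=0$ has $|\Xi|=0$ or $|\Xi|\ge v_0$.

For $E\subset D$, let $E_r\subset\omega$ be its rescaled slice at radius $r$, and let $N^\omega$ be the part of its normal tangent to the sphere. The coarea formula gives
\begin{equation}\label{slice}
\F(E;B_R)=\int_0^Rr^{n-2}F(E_r)\,dr+\int_{\partial^*E\cap\C\cap B_R}(1-|N^\omega|).
\end{equation}
Both terms are nonnegative. The cone $K$ over $\Xi_*$ has zero energy, so it is inward minimizing.

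We check (\ref{A}). If it fails, there are $\beta_i\downarrow\beta$ for which some bounded set has negative energy. Minimize that energy among subsets of a large ball. This is possible because $\beta_i<1$, the wall is smooth away from $0$, and its area near $0$ is small. The minimizers $E_i$ are nonempty and inward minimizing, so they lie in $D$.

Dilate them so that $\sup_{\overline E_i}|x|=1$. The lower volume bound near the smooth part of the wall gives $|E_i|\ge c$. A limit $E\subset D$ is bounded, has positive measure and has nonpositive energy. By (\ref{slice}) it is a cone, which is absurd. Thus (\ref{A}) holds.

\medskip
\noindent{\it The discontinuity.} By Lemma \ref{L4},
\begin{equation}\label{low}
f_h\le-h+L\qquad\text{on }\C\setminus\overline D .
\end{equation}
Let $h>L$, so that $U^h\cap\{t>0\}\subset\overline D\times\R$. For subsets of $\overline D\times\R$, formula (\ref{slice}) holds with slices at fixed $(r,t)$. Their energy is therefore nonnegative in every ball or cylinder centered on the vertical axis. If it vanishes in such a region, the set is there a vertical cylinder over the cone on some $\Xi$ with $F(\Xi)=0$. Its volume in an axial ball of radius $\rho$ in that region is then either $0$ or at least $2v_1\rho^{n+1}$, for a fixed $v_1>0$.

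Comparison with $K\times\R$ gives $\F(U^h;B_2\times(0,h))\le2|B_1|$. So for large $h$ there is $t_h\in(2,h-2)$ such that $W_h=U^h-(0,t_h)$ satisfies
\[
\F(W_h;B_2\times(-2,2))\le C/h .
\]
As $h\to\infty$, any limit of $W_h$ has zero energy in this cylinder and equals $K\times\R$ where $|x|>1$. It is therefore $K\times\R$. Hence $\rho^{-n-1}|W_h\cap B_\rho|>v_1$ for $\rho=1/2$ and large $h$.

Suppose $0\notin\overline W_h$ for a sequence $h\to\infty$. By continuity there is $\rho_h<1/2$ with $|W_h\cap B_{\rho_h}|=v_1\rho_h^{n+1}$. By Lemma \ref{L1}(c),
\[
\F(\rho_h^{-1}W_h;B_2)\le2^n\F(W_h;B_1)\le C/h .
\]
A limit of $\rho_h^{-1}W_h$ then has zero energy in $B_2$ and volume exactly $v_1$ in $B_1$. This is impossible.

Therefore $(0,t_h)\in\overline{U^h}$ for large $h$. With (\ref{low}), this gives
\[
\limsup_{x\to0}f_h(x)\ge t_h>0>-h+L\ge\liminf_{x\to0}f_h(x).
\]
So $f_h$ is discontinuous at the vertex. \qed

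\section{The Concus-Finn conjecture}

We close with the consequences for the higher dimensional versions of the conjecture discussed in \cite[\S5]{LM}.

The nonconvex version proposed there would force a discontinuity at a nonconvex conical point when the limiting contact angle is zero. The model domain is the exterior of a solid of revolution with a conical tip. Theorem \ref{T4}(b) applies to it, so no such theorem holds for any $n\ge3$. (Rotationally symmetric problems at such points were considered by Khanfer and Lancaster \cite{KL}.) The exclusion of wedges and half-spaces in Theorem \ref{T4}(a) is necessary: the angular coordinate about the edge is a bounded minimal graph with no nontangential limit.

For rough nonconvex vertices, Theorem \ref{T1} gives explicit exponents. Let $n=3$ and let $\R^3\setminus\C$ be a convex cone of angular diameter $d<\pi$. Then (\ref{A}) holds whenever $\gamma_0$ is bounded away from $0$ and $\pi$, because projection onto a convex set decreases area. Take $\Gamma=\emptyset$. Every link contains an open geodesic arc of length $2\pi-d$, so $\alpha_*\le\pi/(2\pi-d)$. Outside a cube, for example, bounded solutions are H\"older continuous at a vertex with every exponent less than $1/3$, although three nonconvex edges meet there.

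In the plane, the convex conjecture says that a bounded solution is discontinuous when no plane meets the two walls in the prescribed angles. This statement fails at vertices. Take the octant in $\R^3$ with contact angles $\gamma,\gamma,\pi-\gamma$, where $1/\sqrt3<\cos\gamma<1/\sqrt2$. Constant vector fields verify (\ref{A}), and the edge conditions of Theorem \ref{T3}(a) hold. No hyperplane meets the three walls in these angles, since $3\cos^2\gamma>1$. Nevertheless every bounded solution is continuous at the vertex.

Some questions remain. The restriction $n\le5$ in Theorem \ref{T2} serves only to exclude singular links, and the classification of capillary cones in the preprint \cite{WZ} extends the equivalence to $n=6$. We do not know whether a singular stable link always produces a discontinuity, or whether the exponent $1-\alpha_*$ is always optimal. Finally, Theorem \ref{T2} concerns the existence of discontinuous solutions. We have not determined the data for which every bounded solution is discontinuous.

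\end{document}
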